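\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}

\title{Moment-angle manifolds are hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 57R40, 57R10, 57R77}
\keywords{moment-angle manifold, hypersurface, smooth structure, partial quotient, complex cobordism}

\begin{document}

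\begin{abstract}
We show that every moment-angle manifold of dimension $d$, complex or real and with no smoothness assumed, is homeomorphic to a smooth hypersurface of $\R^{d+1}$, and that every equivariant smooth structure is realized by such a hypersurface. We also construct stably complex smooth structures on all partial quotients of moment-angle manifolds and study their cobordism classes.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Moment-angle complexes go back to the work of Davis and Januszkiewicz \cite{DJ}, and Buchstaber and Panov gave them the following description (see \cite{BP}). For a simplicial complex $K$ of dimension $n-1\ge 0$ with vertex set $[m]=\{1,\ldots,m\}$, the \emph{moment-angle complex} is the space
\[
  Z_K=\bigl\{(z_1,\ldots,z_m)\in(D^2)^m\bigm|\{i\mid |z_i|<1\}\in K\bigr\},
\]
on which the torus $T^m=(S^1)^m$ acts coordinatewise. It is called a \emph{moment-angle manifold} if it is a topological manifold, in which case its dimension is $m+n$. Here and below, manifolds have no boundary unless we say otherwise. By a theorem of Cai \cite{C}, $Z_K$ is a manifold exactly when $K$ is a generalized homology sphere. If $K$ is the boundary of a polytope, then $Z_K$ is a transverse intersection of $m-n$ real quadrics in $\C^m$ \cite[Chapter 6]{BP}, and if $K$ underlies a complete simplicial fan, then $Z_K$ has a smooth structure constructed by Panov and Ustinovsky \cite{PU}. These smooth structures are \emph{equivariant}, meaning that the action of $T^m$ is smooth.

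An intersection of quadrics as above has trivial normal bundle, and the tangential consequences of this fact are known to survive for general $K$. Hasui, Kishimoto and Kizu \cite{HKK} proved that all moment-angle manifolds have trivial Stiefel-Whitney classes. Recently, Choi and Jang \cite{CJ} strengthened this by proving that every moment-angle manifold admits a stably parallelizable smooth structure, and that every equivariant smooth structure is stably parallelizable. They also showed that an equivariant smooth structure need not exist. Both papers control the tangent bundle through the inclusion of $Z_K$ into its Borel construction.

The most direct geometric reason for a closed manifold to be stably parallelizable is that it is a \emph{hypersurface}, that is, a submanifold of codimension one in a Euclidean space. This is a strictly stronger property. For instance, $SU(3)$ is parallelizable and $2$-connected, but no hypersurface has its homotopy type (Example \ref{SU(3)}). On the other hand, the codimension $m-n$ of the embedding by quadrics can be arbitrarily large. This leads to:

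\begin{question}\label{question}
Is every moment-angle manifold a hypersurface?
\end{question}

Our main result gives an affirmative answer.

\begin{theorem}\label{main}
Every moment-angle manifold $Z_K$ is homeomorphic to a smooth hypersurface of $\R^{m+n+1}$. Moreover, with any equivariant smooth structure, $Z_K$ is diffeomorphic to a smooth hypersurface of $\R^{m+n+1}$.
\end{theorem}

The codimension is the least possible for a closed manifold. A closed smooth hypersurface bounds a compact domain and so has trivial normal bundle. Hence Theorem \ref{main} contains the vanishing theorem of \cite{HKK} and the two stable parallelizability theorems of \cite{CJ} quoted above. To our knowledge, it is new even when $K$ is the boundary of a polytope.

The proof rests on an elementary open embedding of $Z_K\times\R$ into $\R^{m+n+1}$, which is constructed in Section \ref{Open embedding}. Section \ref{Equivariant smooth structure} gives its smooth counterpart. In Section \ref{Proof}, we prove Theorem \ref{main}, extend it to all polyhedral products of disks and spheres, including real moment-angle manifolds, and decide which of the resulting hypersurfaces are parallelizable. In Section \ref{Quotient manifold}, we show that the quotient of a moment-angle manifold by a freely acting subtorus $T$ has a stably complex smooth structure, which bounds if $\dim T<m-n$. This improves the theorem of \cite{HKK} on the Stiefel-Whitney numbers of such quotients.

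\section{Open embedding}\label{Open embedding}

This section proves the topological part of Theorem \ref{main}. An \emph{open embedding} is a homeomorphism onto an open subset. Since the dimensions of the disks play no role, we fix a sequence $a=(a_1,\ldots,a_m)$ of positive integers and consider the polyhedral product
\[
  Z_K(a)=\bigl\{(z_1,\ldots,z_m)\in D^{a_1}\times\cdots\times D^{a_m}\bigm|\{i\mid |z_i|<1\}\in K\bigr\},
\]
where $D^k$ is the unit disk of $\R^k$. Then $Z_K(2,\ldots,2)=Z_K$, and $Z_K(1,\ldots,1)$ is the real moment-angle complex $\R Z_K$. The space $Z_K(a)$ is compact, and it is connected because every $i\in[m]$ is a vertex of $K$. We set
\[
  s_j=(a_1-1)+\cdots+(a_j-1),\qquad s=s_m,\qquad d=n+s.
\]

We compare $Z_K(a)$ with the open cone
\[
  C_K=\bigl\{(x_1,\ldots,x_m)\in[0,\infty)^m\bigm|\{i\mid x_i>0\}\in K\bigr\}
\]
by changing one coordinate at a time. For $0\le j\le m$ and a point
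\[
  w=(z_1,\ldots,z_j,x_{j+1},\ldots,x_m)\in D^{a_1}\times\cdots\times D^{a_j}\times[0,\infty)^{m-j},
\]
let $\supp(w)=\{i\le j\mid |z_i|<1\}\cup\{i>j\mid x_i>0\}$. Let $W_j$ be the space of all such $w$ with $\supp(w)\in K$. Thus $W_0=C_K$ and $W_m=Z_K(a)$.

\begin{lemma}\label{one step}
For $1\le j\le m$, the map $e_j\colon W_j\times(0,\infty)\to W_{j-1}\times\R^{a_j}$ given by
\[
  e_j(w,t)=\bigl((z_1,\ldots,z_{j-1},\,t(1-|z_j|),\,x_{j+1},\ldots,x_m),\ tz_j\bigr)
\]
is a homeomorphism onto the open set $\{(w,y)\in W_{j-1}\times\R^{a_j}\mid x_j+|y|>0\}$.
\end{lemma}

\begin{proof}
The map
\begin{equation}\label{polar}
  D^{a_j}\times(0,\infty)\to([0,\infty)\times\R^{a_j})-\{(0,0)\},\quad(z,t)\mapsto(x,y)=(t(1-|z|),tz)
\end{equation}
is a homeomorphism, with inverse given by $t=x+|y|$ and $z=y/t$. Under it, $|z|<1$ is equivalent to $x>0$. So neither $e_j$ nor the inverse formula changes the support of a point, and the statement follows.
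\end{proof}

The lemma exhibits $W_j$ as the frontier of the region $x_j+|y|\le 1$. This describes $W_j$ as a double for $a_j=1$, and as an open book with trivial monodromy for $a_j=2$. Such descriptions are familiar for intersections of quadrics \cite{BLV,GL}. The point here is that they can be iterated without increasing the codimension, because the one extra factor $\R$ is available again after each step.

\begin{proposition}\label{cone}
For any simplicial complex $K$ and $0\le j\le m$, there is an open embedding $W_j\times\R\to C_K\times\R^{s_j+1}$. In particular, there is an open embedding
\[
  Z_K(a)\times\R\to C_K\times\R^{s+1}.
\]
\end{proposition}

\begin{proof}
For $j=0$ we take the identity map. Given an open embedding $f$ for $j-1$, we identify $\R$ with $(0,\infty)$ and take the composite
\[
  W_j\times\R\xrightarrow{e_j}(W_{j-1}\times\R)\times\R^{a_j-1}\xrightarrow{f\times 1}C_K\times\R^{s_{j-1}+1}\times\R^{a_j-1}=C_K\times\R^{s_j+1}.\qedhere
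\]
\end{proof}

The manifold hypothesis enters only through the next lemma.

\begin{lemma}\label{chart}
If $Z_K(a)$ is a topological manifold, then its dimension is $d$, and there is an open embedding $C_K\times\R^s\to\R^d$.
\end{lemma}

\begin{proof}
The functions $-\log|z_i|$ and $z_i/|z_i|$ identify the open subset of $Z_K(a)$ on which all $z_i$ are nonzero with $C_K\times S^{a_1-1}\times\cdots\times S^{a_m-1}$. So $C_K\times\R^s$ is homeomorphic to an open subset of $Z_K(a)$. A simplex of $K$ with $n$ vertices gives an open subset $(0,\infty)^n$ of $C_K$, so the dimension is $n+s=d$. A chart of $C_K\times\R^s$ around the origin contains the open set
\[
  (C_K\cap[0,\epsilon)^m)\times(-\epsilon,\epsilon)^s
\]
for some $\epsilon>0$. Applying homeomorphisms $[0,\epsilon)\cong[0,\infty)$ and $(-\epsilon,\epsilon)\cong\R$ coordinatewise, we see that this set is homeomorphic to $C_K\times\R^s$.
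\end{proof}

Let $K'=\{\sigma\in K\mid m\notin\sigma\}$ and $a'=(a_1,\ldots,a_{m-1})$.

\begin{theorem}\label{topological}
If $Z_K(a)$ is a topological manifold, then there is an open embedding
\[
  Z_K(a)\times\R\to\R^{d+1}.
\]
It can be chosen so that the image of $Z_K(a)\times 0$ is the boundary of a compact $(d+1)$-dimensional topological submanifold $A\subset\R^{d+1}$ which is homotopy equivalent to $Z_{K'}(a')$.
\end{theorem}

\begin{proof}
By Proposition \ref{cone} and Lemma \ref{chart}, there are open embeddings
\[
  W_{m-1}\times\R^{a_m}=(W_{m-1}\times\R)\times\R^{a_m-1}\to C_K\times\R^{s+1}\to\R^{d+1}.
\]
So we may regard $W_{m-1}\times\R^{a_m}$ as an open subset of $\R^{d+1}$, and $(z,t)\mapsto e_m(z,\exp t)$ is the required open embedding. Let
\[
  A=\{(w,y)\in W_{m-1}\times\R^{a_m}\mid x_m+|y|\le 1\}.
\]
This is a closed subset of $D^{a_1}\times\cdots\times D^{a_{m-1}}\times[0,1]\times D^{a_m}$, hence compact. It is the union of the open set $x_m+|y|<1$ and the collar $e_m(Z_K(a)\times(0,1])$, so it is a manifold with boundary $e_m(Z_K(a)\times 1)$. Shrinking $(x_m,y)$ linearly to $(0,0)$ is a deformation retraction of $A$ onto $Z_{K'}(a')$.
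\end{proof}

Theorem \ref{topological} already shows that the tangent microbundle of $Z_K(a)$ is stably trivial. This is the main step of \cite{CJ}, where it is proved by homotopy theory, and it implies the triviality of the Stiefel-Whitney classes.

\section{Equivariant smooth structure}\label{Equivariant smooth structure}

The maps $e_j$ have no reason to respect a given smooth structure, so this section repeats the construction in the smooth category. Let $\F$ be $\R$ or $\C$, let $k=\dim_\R\F$, and let $G$ be the group of unit vectors in $\F$. We take $a=(k,\ldots,k)$, so that $M=Z_K(a)$ is $\R Z_K$ or $Z_K$. A smooth structure on $M$ is called \emph{equivariant} if the coordinatewise action of $G^m$ is smooth. A \emph{smooth open embedding} is a diffeomorphism onto an open subset.

We begin with the substitute for Lemma \ref{one step}. It is a form of the standard reconstruction of an action with two orbit types from its orbit space (cf.\ \cite[Chapter VI]{B}), and we give a direct proof.

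\begin{lemma}\label{smooth step}
Let $G$ act smoothly on a smooth manifold $X$, possibly noncompact. Suppose that the fixed point set $B$ has codimension $k$, that the action on $X-B$ is free, and that the principal bundle $X-B\to Y=(X-B)/G$ is topologically trivial. Then there is a smooth open embedding $X\times\R\to Y\times\F$.
\end{lemma}

\begin{proof}
A smooth principal bundle with a continuous section has a smooth section, so there is a smooth equivariant map $u\colon X-B\to G$. Give the normal bundle $\nu$ of $B$ an invariant metric, and identify $\nu$ with an invariant open tubular neighborhood of $B$ \cite[Theorem VI.2.2]{B}. Since $B$ is closed, we can take this neighborhood so thin that the disk bundle of radius $2$ is closed in $X$. The bundle $\nu$ has rank $k$ and $G$ acts freely on its sphere bundle, so $\nu$ is an $\F$-line bundle on which $G$ acts by scalars. The restriction of $u$ to the unit sphere bundle trivializes it. Thus $\nu=B\times\F$, with $u(b,z)=z$ for $|z|=1$.

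Take a smooth function $\kappa\colon(0,\infty)\to(0,\infty)$ with $\kappa(r)=1$ for $r\le 1$ and $\kappa(r)=r$ for $r\ge 2$. The map $(b,z)\mapsto(b,\kappa(|z|)z/|z|)$ extends by the identity to a smooth equivariant self-map of $X-B$. After composing $u$ with it, we may assume that
\[
  u(b,z)=z/|z|\quad\text{for }0<|z|\le 1.
\]

We identify $(\nu-B)/G\subset Y$ with $B\times(0,\infty)$ by $[b,z]\mapsto(b,|z|)$. Choose smooth functions $\lambda\colon[0,\infty)\to[1,\infty)$ and $\eta\colon(0,\infty)\to\R$ such that:
\begin{enumerate}
  \item $\lambda(r)=1+r^2$ for $r\le 1/2$, $\lambda(r)=r$ for $r\ge 2$, and $\lambda'(r)>0$ for $r>0$;
  \item $\eta(r)=r-1$ for $r\le 3/2$, $\eta(r)=1$ for $r\ge 2$, and $\eta(r)>0$ for $r>1$.
\end{enumerate}
Define $p\colon X\to Y$ by $p(b,z)=(b,\lambda(|z|))$ on $\nu$ and $p(x)=[x]$ elsewhere. Define $h\colon Y\to\R$ by $h(b,r)=\eta(r)$ on $B\times(0,\infty)$ and $h=1$ elsewhere. Both maps are smooth, and $p|_{X-B}$ induces a diffeomorphism from $Y$ onto $\{h>0\}$. Consider
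\[
  N=\{(y,w)\in Y\times\F\mid |w|^2-h(y)=0\}.
\]
The differential of $h$ does not vanish on $h^{-1}(0)=B\times 1$, so $N$ is a regular level set of a real function. Hence it has an open tubular neighborhood diffeomorphic to $N\times\R$.

It remains to find a diffeomorphism $X\to N$. For $x\in X-B$, put
\[
  f(x)=\Bigl(p(x),\sqrt{h(p(x))}\,u(x)\Bigr).
\]
This is a diffeomorphism from $X-B\cong Y\times G$ onto $N\cap\{w\ne 0\}\cong\{h>0\}\times G$. For $0<|z|<1/2$ we have
\[
  f(b,z)=\bigl((b,1+|z|^2),z\bigr).
\]
The same formula extends $f$ over $B$. It maps $B$ bijectively onto $N\cap\{w=0\}$, and it maps $B\times\{|z|<1/2\}$ diffeomorphically onto the open part of $N$ lying over $B\times(0,5/4)$. Thus $f\colon X\to N$ is a bijective local diffeomorphism, as required.
\end{proof}

\begin{theorem}\label{equivariant}
With any equivariant smooth structure, $M$ embeds smoothly into $\R^{d+1}$.
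\end{theorem}

\begin{proof}
For $0\le j\le m$, the product of the last $m-j$ factors of $G^m$ acts freely and smoothly on the open set $\{z\in M\mid z_i\ne 0\text{ for all }i>j\}$. Let $X_j$ be the quotient smooth manifold. Then $X_m=M$, and the substitution $x_i=-\log|z_i|$ for $i>j$ gives a homeomorphism $X_j\cong W_j$.

For $j\ge 1$, the $j$-th factor $G$ acts smoothly on $X_j$, and it acts freely outside the fixed point set $B=\{z_j=0\}$. The open subset $\{|z_j|<1\}$ of $X_j$ is homeomorphic to $B\times\Int D^k$, so every component of the smooth submanifold $B$ has codimension $k$. We have $(X_j-B)/G=X_{j-1}$ as smooth manifolds, and the continuous equivariant map $z_j/|z_j|$ trivializes the bundle $X_j-B\to X_{j-1}$. So Lemma \ref{smooth step} gives a smooth open embedding
\[
  X_j\times\R\to(X_{j-1}\times\R)\times\R^{k-1}.
\]
Composing these as in the proof of Proposition \ref{cone}, we get a smooth open embedding $M\times\R\to X_0\times\R^{s+1}$.

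The manifold $X_0$ is homeomorphic to $C_K$, so it is contractible and has dimension $n\ge 1$. By Stallings \cite{S}, a product of two contractible open smooth manifolds of positive dimensions is diffeomorphic to a Euclidean space if its dimension is at least $5$. So $X_0\times\R^{s+1}$ is diffeomorphic to $\R^{d+1}$ for $d\ge 4$. For $d\le 3$, the manifold $X_0\times\R^s$ is homeomorphic to an open subset of $\R^d$ by Lemma \ref{chart}. It is then diffeomorphic to that subset, since homeomorphic smooth manifolds of dimension at most $3$ are diffeomorphic \cite{Mo,Mu}. In both cases $X_0\times\R^{s+1}$ embeds smoothly into $\R^{d+1}$, and hence so does $M$.
\end{proof}

\begin{example}
Let $K$ be the boundary of the $600$-cell. Then $\R Z_K$ is glued from $2^{120}$ copies of the right-angled hyperbolic $120$-cell. It is a closed hyperbolic $4$-manifold on which $(\Z/2)^{120}$ acts by isometries, so the underlying smooth structure is equivariant. By Theorem \ref{equivariant}, this hyperbolic manifold embeds smoothly into $\R^5$, whereas its model by quadrics lies in $\R^{120}$.
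\end{example}

\section{Proof of Theorem \ref{main} and its extension}\label{Proof}

This section turns the embedding of Theorem \ref{topological} into a smooth one. We use two known results. The first combines the product structure theorem with the theorem that concordance implies isotopy.

\begin{theorem}[{Kirby and Siebenmann \cite[Essay I, Theorems 4.1 and 5.1]{KS}}]\label{product}
Let $M$ be a topological manifold of dimension at least $5$, and let $\Theta$ be a smooth structure on $M\times\R^q$. Then there is a smooth structure $\Sigma$ on $M$ such that the identity map is isotopic, through homeomorphisms, to a diffeomorphism $M_\Sigma\times\R^q\to(M\times\R^q)_\Theta$.
\end{theorem}

The second is the criterion mentioned in Section \ref{Introduction}. We call $K$ a \emph{generalized homology sphere} if the link of every $\sigma\in K$, including $\sigma=\emptyset$, has the integral homology of $S^{n-1-|\sigma|}$.

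\begin{theorem}[{Cai \cite[Theorem 2.3 and Corollary 2.10]{C}}]\label{Cai}
The space $Z_K$ is a topological manifold if and only if $K$ is a generalized homology sphere. The space $\R Z_K$ is a topological manifold if and only if $K$ is a generalized homology sphere which is simply-connected when $n\ge 3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The second statement is Theorem \ref{equivariant} for $\F=\C$. For the first, suppose that $m+n\ge 5$. By Theorem \ref{topological}, $Z_K\times\R$ has a smooth structure $\Theta$ in which it is diffeomorphic to an open subset of $\R^{m+n+1}$. By Theorem \ref{product}, there is a smooth structure $\Sigma$ on $Z_K$ such that $(Z_K)_\Sigma\times\R$ is diffeomorphic to this open subset. The image of $(Z_K)_\Sigma\times 0$ is the desired hypersurface.

Suppose that $m+n\le 4$. Since $K$ is a generalized homology sphere, we have $m\ge n+1$, so $n=1$ and $K$ consists of two points. Then $Z_K=\partial(D^2\times D^2)$ is homeomorphic to $S^3\subset\R^4$.
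\end{proof}

Theorem \ref{main} extends to all the manifolds considered in \cite{CJ}. In low dimensions we need the following consequence of the work of Davis \cite{D1,D2}, which is pointed out in \cite[Section 1]{CJ}: \emph{if $K$ is a PL sphere, then $\R Z_K$ has an equivariant smooth structure.} Indeed, by \cite[Theorem 1.1 and Section 2]{D2}, there is a smooth right-angled Coxeter orbifold whose underlying space is homeomorphic, preserving faces, to the cone on $K$ with its dual cell decomposition, and $\R Z_K$ is its $(\Z/2)^m$-cover.

\begin{theorem}\label{extension}
If $Z_K(a)$ is a topological manifold, then it is homeomorphic to a smooth hypersurface of $\R^{d+1}$. In particular, every real moment-angle manifold $\R Z_K$ is homeomorphic to a smooth hypersurface of $\R^{n+1}$.
\end{theorem}

\begin{proof}
For $d\ge 5$, this follows from Theorems \ref{topological} and \ref{product} exactly as above. For $d\le 4$, we reduce to the case of a PL sphere in the same way as \cite{CJ}. By \cite[Theorem 7.2]{BBCG}, every $Z_K(a)$ is homeomorphic to the real moment-angle complex of an iterated simplicial wedge of $K$. So we may assume that $a=(1,\ldots,1)$ and $n=d\le 4$. By Theorem \ref{Cai}, $K$ is a generalized homology sphere. A generalized homology sphere of dimension at most $2$ is a PL sphere. Hence, if $n=4$, then $K$ is a closed PL $3$-manifold. It is simply-connected by Theorem \ref{Cai}, so it is a PL sphere by the Poincar\'e conjecture \cite{MT} and \cite{Mo}. Thus $K$ is a PL sphere for all $n\le 4$, so $\R Z_K$ has an equivariant smooth structure, and Theorem \ref{equivariant} applies.
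\end{proof}

The following example shows that these theorems do not follow formally from stable parallelizability, and that the choice of a smooth structure matters.

\begin{example}\label{SU(3)}
The parallelizable manifold $SU(3)$ is not homotopy equivalent to a closed smooth hypersurface $M$. Otherwise $M$ would divide $S^9$ into compact manifolds $A$ and $A'$ with common boundary $M$. In mod $2$ cohomology we have $\Z/2\cong H^3(M)\cong H^3(A)\oplus H^3(A')$, so the generator $x$ extends over one side, say $A$. Then the generator $x\,\mathrm{Sq}^2x$ of $H^8(M)$ extends over $A$, which is impossible because $M=\partial A$.

If $K$ is the boundary of a $3$-simplex, then $Z_K\cong S^7$. An exotic $7$-sphere does not embed smoothly into $\R^8$, since it would then bound a contractible manifold and be standard by the $h$-cobordism theorem. So the second statement of Theorem \ref{main} fails for arbitrary smooth structures.
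\end{example}

We next ask when our hypersurfaces are parallelizable. Let $b(X)$ denote the sum of the mod $2$ Betti numbers of a space or a pair $X$. We use the following criterion, which goes back to Kervaire (see \cite{BK}). A closed connected stably parallelizable $d$-manifold $M$ is parallelizable if and only if $d$ is even and $\chi(M)=0$, or $d$ is odd and $b(M)/2$ is even, or $d\in\{1,3,7\}$. If $K$ is the boundary of a simplex, then $Z_K(a)\cong S^d$, which is parallelizable only for $d=1,3,7$. In all other cases, the Euler characteristic is the only obstruction.

\begin{corollary}\label{parallelizable}
Suppose that $K$ is not the boundary of a simplex, and that $M=Z_K(a)$ is a manifold with a stably parallelizable smooth structure, such as that of a hypersurface. Then $M$ is parallelizable if and only if $\chi(M)=0$. In particular, $M$ is parallelizable if $M=Z_K$ or if $d$ is odd.
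\end{corollary}

\begin{proof}
Decomposing each disk into its interior and its boundary, we get
\begin{equation}\label{Euler}
  \chi(Z_K(a))=\sum_{\sigma\in K}\ \prod_{i\in\sigma}(-1)^{a_i}\prod_{i\notin\sigma}\chi(S^{a_i-1})
\end{equation}
for any $K$ and $a$. Since $M$ is not a disk, $[m]\notin K$, and so $\chi(Z_K)=0$. By the above criterion, it remains to show that $b(M)/2$ is even.

Let $A$ be as in Theorem \ref{topological}. In mod $2$ homology, the map
\[
  H_*(A)\to H_*(A,\partial A)\cong H_*(\R^{d+1},\R^{d+1}-\Int A)
\]
factors through the zero map $H_*(\R^{d+1})\to H_*(\R^{d+1},\R^{d+1}-\Int A)$. So the exact sequence of $(A,\partial A)$ and Lefschetz duality give $b(M)=b(A)+b(A,\partial A)=2b(A)$. Hence
\[
  b(M)/2\equiv\chi(A)=\chi(Z_{K'}(a'))\pmod 2.
\]
As $K$ is neither a simplex nor the boundary of a simplex, we may number the vertices so that $[m-1]\notin K$. Then every term of \eqref{Euler} for $K'$ and $a'$ contains a factor $\chi(S^{a_i-1})\in\{0,2\}$, so $\chi(Z_{K'}(a'))$ is even.
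\end{proof}

\section{Quotient manifold}\label{Quotient manifold}

Let $T$ be a subtorus of $T^m$ which acts freely on $Z_K$. For $\sigma\in K$, the coordinate subtorus $T^\sigma$ is an isotropy group of $Z_K$, so $T\cap T^\sigma=1$. In particular, $\dim T\le m-n$. Hasui, Kishimoto and Kizu \cite[Section 4]{HKK} showed that the Stiefel-Whitney numbers of the partial quotient $Z_K/T$ vanish if it is a topological manifold and $\dim T<m-n$. They deduced that $Z_K/T$ is null-cobordant under the additional hypothesis that it is smooth. This section shows that a smooth structure always exists, and replaces unoriented cobordism by complex cobordism.

Let $L_i$ be the complex line bundle $(Z_K\times\C)/T\to Z_K/T$, where $T$ acts on $\C$ through the $i$-th coordinate of $T^m$, and let $v_i=c_1(L_i)$. We write $\tau(M)$ for the tangent bundle of a smooth manifold $M$, and $\underline{\R}^q$ for the trivial bundle of rank $q$.

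\begin{theorem}\label{quotient}
If $Z_K$ or $Z_K/T$ is a topological manifold, then $Z_K/T$ has a smooth structure whose tangent bundle is stably isomorphic to $L_1\oplus\cdots\oplus L_m$ as a real vector bundle. If in addition $\dim T<m-n$, then the resulting stably complex manifold is null-cobordant in complex cobordism.
\end{theorem}

For quasitoric manifolds, the stable splitting is due to Davis and Januszkiewicz \cite[Theorem 6.6]{DJ}. In general it cannot be obtained by dividing an equivariant smooth structure by $T$, since $Z_K$ may have none \cite{CJ}. The quotient $S^5/S^1=\C P^2$ shows that the condition $\dim T<m-n$ cannot be dropped, and that partial quotients need not be hypersurfaces.

The proof has three steps. First, we check that the two hypotheses of Theorem \ref{quotient} are equivalent.

\begin{lemma}\label{manifold}
The space $Z_K/T$ is a topological manifold if and only if $Z_K$ is.
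\end{lemma}

\begin{proof}
The projection $Z_K\to Z_K/T$ is a principal bundle \cite[Theorem II.5.8]{B}, which proves the only if part. Conversely, suppose that $Z_K$ is a manifold. It is covered by the invariant open sets
\[
  V_\sigma=\{z\in Z_K\mid |z_i|<1\text{ for }i\in\sigma,\ z_i\ne 0\text{ for }i\notin\sigma\},\qquad\sigma\in K.
\]
Let $J$ be the link of $\sigma$, and let $N_\sigma=(\Int D^2)^\sigma\times(S^1)^{[m]-\sigma}$. Polar coordinates outside $\sigma$ give $V_\sigma/T\cong(N_\sigma/T)\times C_J$, where $C_J$ is a point if $\sigma$ is maximal. Since $T$ acts freely and smoothly on $N_\sigma$, the quotient $N_\sigma/T$ is a manifold, and its dimension is at least $m-\dim T\ge n\ge 1$. So it suffices to show that $C_J\times\R=C_{J*S^0}$ is a manifold. By Theorem \ref{Cai}, $K$ is a generalized homology sphere, and hence so is the suspension $J*S^0$. The latter is simply-connected if its dimension is at least $2$. Thus $\R Z_{J*S^0}$ is a manifold by Theorem \ref{Cai}, and so is $C_{J*S^0}$ by Lemma \ref{chart}.
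\end{proof}

Second, we give up codimension one in exchange for equivariance.

\begin{lemma}\label{linear}
If $Z_K$ is a topological manifold, then there is a $T^m$-equivariant open embedding
\[
  Z_K\times\R^{2m}\to\R^{m+n}\times\C^m,
\]
where $T^m$ acts coordinatewise on $\C^m$ and trivially on $\R^{2m}$ and $\R^{m+n}$.
\end{lemma}

\begin{proof}
Applying \eqref{polar} in all coordinates at once, we get an equivariant homeomorphism from $Z_K\times(0,\infty)^m$ onto the open set
\[
  \{(x,y)\in C_K\times\C^m\mid x_i+|y_i|>0\text{ for all }i\},
\]
where $T^m$ acts trivially on $C_K$. Take the product with $\R^m$, and use the open embedding $C_K\times\R^m\to\R^{m+n}$ of Lemma \ref{chart}.
\end{proof}

Third, we bound the length of nonzero products of the classes $v_i$. The argument is the usual one for toric varieties (cf.\ \cite[Section 5.2]{F}).

\begin{lemma}\label{vanishing}
Every monomial in $v_1,\ldots,v_m$ with more than $n$ factors is zero in $H^*(Z_K/T;\Z)$.
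\end{lemma}

\begin{proof}
Consider a monomial with $q>n$ factors, and let $\sigma$ be the set of indices occurring in it. We fix $q$ and use descending induction on $|\sigma|$.

If $\sigma\notin K$, then the coordinates $z_i$ for $i\in\sigma$ define a nowhere vanishing section of $\bigoplus_{i\in\sigma}L_i$. So $\prod_{i\in\sigma}v_i=0$, and the monomial vanishes. This covers all cases with $|\sigma|>n$.

If $\sigma\in K$, then $|\sigma|<q$, so some $v_j$ occurs at least twice. Since $T^\sigma\to T^m/T$ is injective, the $j$-th coordinate character of $T^\sigma$ extends to $T^m/T$. In other words, there are integers $c_i$ such that the character $t_j\prod_{i\notin\sigma}t_i^{c_i}$ of $T^m$ is trivial on $T$. The associated line bundle over $Z_K/T$ is trivial, so $v_j=-\sum_{i\notin\sigma}c_iv_i$. Substituting this for one factor $v_j$, we write the monomial as a linear combination of monomials with $q$ factors and $|\sigma|+1$ distinct indices. These vanish by the induction hypothesis.
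\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
By Lemma \ref{manifold}, both $Z_K$ and $M=Z_K/T$ are topological manifolds, and $\dim M=m+n-\dim T\ge 2n$.

Suppose that $\dim M\ge 5$. Let $U\subset\R^{m+n}\times\C^m$ be the image of the embedding in Lemma \ref{linear}. Then $T$ acts freely and smoothly on $U$, so $U/T$ is a smooth manifold, and we have a homeomorphism $g\colon M\times\R^{2m}\to U/T$. The vertical tangent bundle of $U\to U/T$ is equivariantly trivial because $T$ is abelian. Hence
\[
  \tau(U/T)\oplus\underline{\R}^{\dim T}\cong\tau(U)/T\cong\underline{\R}^{m+n}\oplus(U\times\C^m)/T.
\]
The last summand pulls back to $L_1\oplus\cdots\oplus L_m$ under $g|_{M\times 0}$. By Theorem \ref{product}, $M$ has a smooth structure for which $g$ is homotopic to a diffeomorphism. Pulling back by this diffeomorphism and restricting to $M\times 0$, we obtain
\[
  \tau(M)\oplus\underline{\R}^{2m+\dim T}\cong\underline{\R}^{m+n}\oplus L_1\oplus\cdots\oplus L_m.
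\]

Suppose that $\dim M\le 4$. Then $n\le 2$, so by Theorem \ref{Cai}, $K$ is the boundary of an interval or a polygon. Thus $Z_K$ is equivariantly homeomorphic to a regular level set of a $T^m$-invariant smooth map $\C^m\to\R^{m-n}$ \cite[Sections 6.1 and 6.2]{BP}. In this smooth structure $\tau(Z_K)\oplus\underline{\R}^{m-n}\cong Z_K\times\C^m$ equivariantly, and dividing by $T$ gives the required stable isomorphism.

In either case, $M$ has a stably complex structure with total Chern class $\prod_{i=1}^m(1+v_i)$. If $\dim T<m-n$, then $\dim M>2n$, so all Chern numbers of $M$ vanish by Lemma \ref{vanishing}. By the theorem of Milnor and Novikov \cite[Chapter VII]{St}, a closed stably complex manifold bounds if its Chern numbers vanish, this condition being vacuous in odd dimensions. The theorem follows.
\end{proof}

We close with two consequences.

\begin{corollary}
Let $Z_K$ be a moment-angle manifold.
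\begin{enumerate}
  \item The total Stiefel-Whitney class of $Z_K/T$ is the mod $2$ reduction of $\prod_{i=1}^m(1+v_i)$. In particular, $w_j(Z_K/T)=0$ if $j$ is odd or $j>2n$.
  \item There is a smooth structure on $Z_K$ for which the action of $T$ is smooth.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The Stiefel-Whitney classes of a closed topological manifold, defined by the Wu classes, agree with those of the tangent bundle of any smooth structure. So the statement follows from Theorem \ref{quotient} and Lemma \ref{vanishing}.

(2) Every topological principal $T$-bundle over a smooth manifold is isomorphic to a smooth one. Apply this to $Z_K\to Z_K/T$.
\end{proof}

\begin{example}
Let $K$ be the double suspension of a triangulated Poincar\'e homology sphere. Choi and Jang \cite[Section 4]{CJ} showed that the action of $T^m$ on the manifold $Z_K$ is not smooth in any smooth structure. Nevertheless, $Z_K$ is homeomorphic to a parallelizable smooth hypersurface of $\R^{m+7}$, all of its partial quotients are smoothable, and the action of each freely acting subtorus can be made smooth.
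\end{example}

\end{document}
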